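# Sublinearly Morse directions, purely exponential growth, and a conjecture of Sullivan

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gekhtman, Qing and Rafi proved that sublinearly Morse directions have full Patterson–Sullivan measure in rank-one CAT(0) spaces with finite Bowen–Margulis measure, and in Teichmüller space. Qing and Yang proved this for statistically convex-cocompact actions. We prove it for every non-elementary proper action with a contracting element and purely exponential growth, and we show that this growth condition is equivalent to the recurrence property behind all these results. For non-hyperbolic rank-one CAT(0) groups and for Teichmüller space, the $\kappa$-Morse directions have full measure if $\liminf\kappa(t)/\log t>0$, and measure zero otherwise. Divergence type is not sufficient for genericity. We also disprove Sullivan's 1979 conjecture on sublinear limit points.

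## 1. Introduction

### 1.1. Setting

Let $G$ act properly by isometries on a proper geodesic space $X$ with basepoint $o$. Write
$$|x|=d(o,x),\qquad |g|=|go|,\qquad V(T)=\#\{g:|g|\le T\},\qquad \delta=\limsup_{T\to\infty}\tfrac1T\log V(T).$$

We assume throughout that $\delta<\infty$, that $G$ is not virtually cyclic, and that $G$ contains a *contracting element* $f$, which we fix. This means that $i\mapsto f^io$ is a quasi-isometric embedding, and that balls disjoint from its image have uniformly bounded nearest-point projections to that image. Rank-one isometries of CAT(0) spaces [BF] and pseudo-Anosov mapping classes acting on Teichmüller space [M1] are contracting. Such a group $G$ contains a non-abelian free group, so $\delta>0$.

The action is *divergent* if $\sum_g e^{-\delta|g|}=\infty$. It has *purely exponential growth* if $V(T)\asymp e^{\delta T}$. It is *statistically convex-cocompact* (SCC) if, for some $r>0$, the following set has growth exponent less than $\delta$: the set of $g$ such that some geodesic from $B(o,r)$ to $B(go,r)$ has its interior outside the $r$-neighbourhood of $Go$. By [Y1, Theorem B],
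$$\text{cocompact}\ \Rightarrow\ \text{SCC}\ \Rightarrow\ \text{purely exponential growth}\ \Rightarrow\ \text{divergent}.$$

Let $\bar X=X\cup\partial X$ be the horofunction compactification. A point $z\in\bar X$ corresponds to a 1-Lipschitz function $\beta_z$, where $\beta_z=d(\cdot,z)-|z|$ for $z\in X$. A *geodesic from $x$ to $\xi\in\partial X$* is a geodesic ray $\gamma$ starting at $x$ with $\beta_\xi(\gamma(t))=\beta_\xi(x)-t$. Such rays always exist. If $X$ is CAT(0), then $\partial X$ is the visual boundary.

We let $\nu$ be any *Patterson–Sullivan measure*, that is, a probability measure on $\partial X$ with
$$\frac{dg_*\nu}{d\nu}(\xi)=e^{-\delta\beta_\xi(go)}\qquad(g\in G).$$
Such measures exist [C1, Y3].

A *gauge* is a nondecreasing concave function $\kappa:[0,\infty)\to[1,\infty)$. Gauges are subadditive. A gauge is *sublinear* if $\kappa(t)/t\to0$. Let $\kappa$ be sublinear and let $\gamma$ be a geodesic ray from $o$.

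- The ray $\gamma$ is *$\kappa$-contracting* if there is $c$ such that $d(x,y)\le d(x,\gamma)$ implies $\operatorname{diam}(\pi_\gamma(x)\cup\pi_\gamma(y))\le c\,\kappa(|x|)$.
- The ray $\gamma$ is *$\kappa$-Morse* if for every $q$ there is $m$ such that all continuous $(q,q)$-quasi-geodesics with endpoints on $\gamma$ lie in $\{x:d(x,\gamma)\le m\kappa(|x|)\}$.

Every $\kappa$-contracting ray is $\kappa$-Morse [QRT]. A ray is *sublinearly Morse* if it is $\kappa$-Morse for some sublinear gauge.

### 1.2. Previous results

Gekhtman, Qing and Rafi [GQR, Theorems 1.1 and 1.4] showed that $\nu$-almost every direction is sublinearly Morse when $X$ is a geodesically complete rank-one CAT(0) space and the Bowen–Margulis measure is finite. They proved the same for the Thurston measure on the boundary of Teichmüller space. Qing and Yang [QY] proved it for all SCC actions with a contracting element. To my knowledge these are the best results for Patterson–Sullivan measures. Neither hypothesis contains the other, and neither statement specifies the gauge. Logarithm laws are known for particular kinds of excursions; see Masur [Ma] and Bray–Zimmer [BZ].

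Sullivan [Su, after Corollary 19] conjectured that for every divergent discrete group of isometries of $\mathbb H^n$, the ray $\gamma_\xi$ from $o$ to $\xi$ satisfies
$$d(\gamma_\xi(t),Go)/t\to0\qquad\text{for $\nu$-a.e. }\xi .$$
He proved this when the Bowen–Margulis measure is finite. For recent discussions of the conjecture see [FM, §6], [QY] and [Ch]. Qing and Yang proposed a strengthening, in which rays return frequently to translates of the axis of $f$. They observed that it would extend their theorem to all divergent actions.

### 1.3. New results

Let $\kappa$ be any gauge. Call $\xi\in\partial X$ *$\kappa$-recurrent* if there are a geodesic $\gamma$ from $o$ to $\xi$ and a number $r$ with the following property. For every $L$ there is $M$ such that, for every $t\ge0$, some $u\in G$ satisfies
$$t\le|u|\le t+M\kappa(t)\qquad\text{and}\qquad d(uf^io,\gamma)\le r\ \text{ for all }|i|\le L .$$

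In §2 we define sets $\mathcal F_n\subset G$. Roughly, $b\in\mathcal F_n$ if $[o,bo]$ follows no translate of the axis of $f$ for $2n$ periods.

**Theorem A.** *The following are equivalent.*

- (a) *The action has purely exponential growth.*
- (b) *For some sublinear gauge $\kappa$, $\nu$-almost every point is $\kappa$-recurrent.*
- (c) *The set of $(1+t)$-recurrent points has positive measure.*
- (d) *The action is divergent, and $\sum_{b\in\mathcal F_n}|b|e^{-\delta|b|}<\infty$ for every $n$.*

*If they hold, then for $\kappa$ as in (b) and $\nu$-almost every $\xi$, every geodesic from $o$ to $\xi$ is $\kappa$-contracting, and hence $\kappa$-Morse.*

This contains both earlier theorems. SCC actions satisfy (a). Under the hypotheses of [GQR, Theorem 1.1], Birkhoff's theorem shows that almost every ray follows translates of any fixed segment of the axis with positive limiting frequency [GQR, §5], so (c) holds. The equivalence of (a) and (d) is an analogue of results in negative curvature [DOP, Ro, Y2].

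Say that the action *has large squares* if there is $\lambda\ge1$ with the following property. For every integer $\ell\ge1$ there are $b_\ell\in G$ and a continuous $(\lambda,\lambda)$-quasi-isometric embedding $F_\ell:\partial([0,\ell]^2)\to X$, for the Euclidean metric, such that $F_\ell(0,0)$ and $F_\ell(\ell,0)$ lie within $\lambda$ of $o$ and $b_\ell o$ respectively.

**Theorem B.**

1. *If the action is SCC, then one can take $\kappa(t)=\log(e+t)$ in Theorem A.*
2. *Suppose the action has purely exponential growth and large squares. Let $\kappa$ be a sublinear gauge with $\liminf_{t\to\infty}\kappa(t)/\log t=0$. Then for $\nu$-almost every $\xi$, no geodesic from $o$ to $\xi$ is $\kappa$-Morse.*

**Corollary C.** *Consider either of the following:*

- *a proper cocompact action with a rank-one element on a proper CAT(0) space that is not Gromov hyperbolic, with its Patterson–Sullivan measure;*
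- *the Teichmüller space of a closed surface of genus at least 2, with the Teichmüller metric and the Thurston measure.*

*For every sublinear gauge $\kappa$, the set of $\kappa$-Morse directions has full measure if $\liminf\kappa(t)/\log t>0$, and measure zero otherwise.*

The next theorem shows that genericity does not extend to all divergent actions, and that no single gauge works for all actions in Theorem A.

**Theorem D.** *Among proper actions with a rank-one element and $0<\delta<\infty$ on proper geodesically complete CAT(0) spaces:*

1. *there is a divergent action for which the sublinearly Morse directions are $\nu$-null;*
2. *for every sublinear gauge $\kappa$, there is an action with purely exponential growth for which the $\kappa$-Morse directions are $\nu$-null.*

**Theorem E.** *There is a divergent Fuchsian group $\Gamma$ such that*
$$\limsup_{t\to\infty}\frac{d(\gamma_\xi(t),\Gamma o)}{t}=1\qquad\text{for $\nu$-a.e. }\xi .$$
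*Hence Sullivan's conjecture is false in $\mathbb H^n$ for every $n\ge2$.*

The groups in Theorems D and E are infinitely generated. Purely exponential growth is necessary for recurrence, but not for the Morse conclusion alone, since all rays in a hyperbolic space are Morse. We do not treat the random-walk results of [GQR].

The proofs of Theorems A and B use no geodesic flow. They adapt the last-exit decomposition of renewal theory. Our barriers and extension lemma are variants of those of Yang [Y1], and the proof of (c)⇒(a) follows ideas of Kesten [Ke] and Erickson [Er].

## 2. Barriers

Constants in $O(\cdot)$, $\lesssim$ and $\asymp$ may depend on the action and on parameters already fixed. They never depend on the varying group elements, points or times.

### 2.1. Alignment

A sequence $(x_0,\dots,x_m,z)$ with $x_i\in X$ and $z\in\bar X$ is *$r$-aligned* if
$$\sum_{i<m}d(x_i,x_{i+1})\le\beta_z(x_0)-\beta_z(x_m)+r .$$
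For $z\in X$, this says that the broken path has length at most $d(x_0,z)+r$. The triangle inequality gives the following facts.

- Alignment is $G$-invariant and passes to subsequences.
- Replacing two consecutive terms by an $r'$-aligned sequence joining them gives an $(r+r')$-aligned sequence.
- If $p$ is within $r$ of a geodesic from $x$ to $z$, then $(x,p,z)$ is $2r$-aligned.
- If $p,q$ are within $r$ of a geodesic from $o$ to $z$ and $|p|\le|q|$, then $d(p,q)\le|q|-|p|+4r$, and $(o,p,q,z)$ is $6r$-aligned.

In particular, for any geodesic $\gamma$ starting at $o$,
$$\#\{g: d(go,\gamma)\le r,\ |g|\in[s,s+1]\}\le V(4r+1).\tag{2.1}$$

Since $\int e^{-\delta\beta_\xi(gbo)}d\nu(\xi)=1$, Markov's inequality gives
$$\nu\{\xi:(o,go,gbo,\xi)\text{ is $r$-aligned}\}\le e^{\delta r}e^{-\delta(|g|+|b|)}.\tag{2.2}$$
Also, for every Borel set $Y\subset\partial X$,
$$\nu(gY)=\int_Ye^{-\delta\beta_\eta(g^{-1}o)}d\nu(\eta)\ge e^{-\delta|g|}\nu(Y).\tag{2.3}$$

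### 2.2. Crossing the axis

Put $o_i=f^io$ and $A=\{o_i:i\in\mathbb Z\}$. We use two standard facts about contracting elements; see [C2, §2] or [Y1, §2].

**(F1)** There is an integer $D_0\ge1$ with the following property. If $o_i,o_j$ are nearest points of $A$ to $x,y\in X$ and $j-i\ge D_0$, then every geodesic $[x,y]$ passes within $D_0$ of each $o_l$ with $i\le l\le j$.

**(F2)** There is $k\in G$ such that, for every $r$, the $r$-neighbourhoods of $A$ and $kA$ have bounded intersection. Any $k$ outside the maximal virtually cyclic subgroup containing $f$ will do.

The set of $x\in X$ having a nearest point $o_l\in A$ with $l\ge i$ is closed in $X$. Let $W_i^+$ be its closure in $\bar X$. Define $W_i^-$ in the same way with $l\le i$. Then $W_i^+\cup W_i^-=\bar X$ and $fW_i^\pm=W_{i+1}^\pm$. Fix an integer $D\ge2D_0+D_0|f|$.

**Lemma 2.1.** *Let $j-i\ge D$, $x\in X$ and $z\in\bar X$. If one of $x,z$ lies in $W_i^-$ and the other in $W_j^+$, then every geodesic from $x$ to $z$ passes within $D$ of each $o_l$ with $i\le l\le j$.*

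*Proof.* For $z\in X$ this is (F1). Let $z\in\partial X$. By symmetry assume $x\in W_i^-$ and $z\in W_j^+$. Choose $z_m\in W_j^+\cap X$ converging to $z$.

If $y\in W^-_{j-D_0}\cap X$, then (F1) gives $d(y,z_m)\ge d(o_j,z_m)-D_0$, so $\beta_z(y)\ge\beta_z(o_j)-D_0$. Since $\beta_z\to-\infty$ along the geodesic, the geodesic contains a point $y\in W^+_{j-D_0}$. Apply (F1) to $x$ and $y$. The remaining points $o_l$ are within $D_0|f|$ of $o_{j-D_0}$. ∎

**Definition.** Let $n\ge D$ be an integer, $x\in X$ and $z\in\bar X$. An element $u\in G$ is an *$n$-barrier for $(x,z)$* if one of $x,z$ lies in $uW^-_{-n}$ and the other in $uW_n^+$.

An *$n$-barrier of $\xi\in\partial X$* is an $n$-barrier $u$ for $(o,\xi)$, and its *time* is $|u|$. An *$n$-gap* of $\xi$ is a component of the complement of these times in $(0,\infty)$. Finally,
$$\mathcal F_n=\{b\in G:(o,bo)\text{ has no $n$-barrier}\}.$$

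Being an $n$-barrier is a closed condition on $z$, and it becomes stronger as $n$ grows. If $u$ is an $n$-barrier for $(x,z)$, then by Lemma 2.1 every geodesic from $x$ to $z$ passes within $D$ of all $uo_l$ with $|l|\le n$. Lemma 2.1 also gives the following.

**(S)** Suppose some geodesic from $x$ to $z$ stays at distance more than $D$ from $uo_n$ and $uo_{-n}$. If one of $x,z$ lies in $uW^+_{n+D}$, then the other lies in $uW_n^+$. If one lies in $uW^-_{-n-D}$, then the other lies in $uW^-_{-n}$.

**Lemma 2.2 (locality).** *Let $(o,y,y',\xi)$ be $r$-aligned, put $K=|f^n|+r+D+1$, and suppose $|y|+K\le|u|\le|y'|-K$. If $u$ is an $(n+D)$-barrier for one of the pairs $(o,\xi)$ and $(y,y')$, then it is an $n$-barrier for the other. The same holds for the pairs $(o,\xi)$ and $(y,\xi)$ whenever $|u|\ge|y|+K$.*

*Proof.* Points $p$ of $[o,y]$ satisfy $|p|\le|y|$. Points $p$ of a geodesic from $y'$ to $\xi$ satisfy $|p|\ge|y'|-r$, by alignment. So both geodesics stay more than $D$ from $uo_{\pm n}$. Apply (S) to each. The last assertion needs only the first geodesic. ∎

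**Lemma 2.3.** *For all $n\ge D$ and $r\ge0$ there is $L$ with the following property. If a geodesic from $x$ to $z$ passes within $r$ of both $uo_{-L}$ and $uo_L$, then $u$ is an $n$-barrier for $(x,z)$.*

*Proof.* Take $u=1$. Let $p,q$ be points of the geodesic within $r$ of $o_{-L},o_L$ respectively. By symmetry assume that $p$ comes first. For large $L$ we have $p\in W^-_{-n-D}$ and $q\in W^+_{n+D}$, so the subsegment $[p,q]$ passes within $D$ of $o_n$.

If $z\notin W_n^+$, then the part of the geodesic after $q$ also passes within $D$ of $o_n$. This forces $d(q,o_n)\le3D$, which is false for large $L$. So $z\in W_n^+$. In the same way $x\in W^-_{-n}$. ∎

Let $R_n(\kappa,M)$ be the closed set of those $\xi$ that have, for every $t\ge0$, an $n$-barrier with time in $[t,t+M\kappa(t)]$. By Lemmas 2.1 and 2.3, the set of $\kappa$-recurrent points is the Borel set
$$R(\kappa)=\bigcap_{n\ge D}\ \bigcup_{M\in\mathbb N}R_n(\kappa,M).$$

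**Lemma 2.4.** *For each $n\ge D$ there is $n'\ge n+D$ with the following property. Given $\xi$, put $u_0=1$ and list the $n$-barriers $u_1,u_2,\dots$ of $\xi$ in order of time. Then $(o,u_io,u_{i+1}o,\xi)$ is $6D$-aligned and $u_i^{-1}u_{i+1}\in\mathcal F_{n'}$. If the list ends with $u_i$, then $u_i^{-1}\xi$ has no $n'$-barrier.*

*Proof.* All the points $u_io$ are within $D$ of one ray, which gives the alignment.

Suppose $v$ is an $n'$-barrier for $(u_io,u_{i+1}o)$. Then $(o,u_io,vo,u_{i+1}o)$ is $8D$-aligned. A point $x$ with nearest point $o_l\in A$ satisfies $|x|\ge|o_l|/2$. So the distances from $vo$ to $u_io$ and to $u_{i+1}o$ tend to infinity uniformly with $n'$. For large $n'$, Lemma 2.2 shows that $v$ is an $n$-barrier of $\xi$ with $|u_i|<|v|<|u_{i+1}|$. This is a contradiction. The last assertion is proved in the same way. ∎

**Lemma 2.5 (extension).** *For each $n\ge D$ there is a finite set $E_n\subset G$ with the following property. For all $g\in G$ and $z\in\bar X$ there is $a\in E_n$ such that $(o,gaz)$ has an $n$-barrier in $gE_n$. In particular $(o,go,gao,gaz)$ is $O(1)$-aligned.*

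*Proof.* Take $k$ from (F2). We claim there is an integer $D_1$ such that, for each $x\in X$, one of $x,kx$ has a nearest point $o_i$ with $|i|\le D_1$.

If not, choose points $x_m$ for which both indices tend to infinity in absolute value. A subsequence of the geodesics $[o,x_m]$ converges to a ray $\alpha$. By (F1), each of $\alpha$ and $k\alpha$ passes within $D_0$ of $o_l$ for all $l$ in some half-line. So both rays lie in a bounded neighbourhood of $A$, which contradicts (F2).

Taking closures, for each $z\in\bar X$ there is $j\in\{1,k\}$ with $jz\in W^-_{D_1}\cap W^+_{-D_1}$. Choose $j,j'\in\{1,k\}$ with $jg^{-1}o\in W^-_{D_1}$ and $j'z\in W^+_{-D_1}$. Put
$$m=n+D_1,\qquad a=j^{-1}f^{2m}j',\qquad u=gj^{-1}f^m .$$
Then $u^{-1}o=f^{-m}jg^{-1}o\in W^-_{-n}$ and $u^{-1}gaz=f^mj'z\in W_n^+$. ∎

The next result is a quantitative form, for barriers, of the criterion in [GQR, §3].

**Proposition 2.6.** *If $\kappa$ is sublinear and $\xi\in R(\kappa)$, then every geodesic $\gamma$ from $o$ to $\xi$ is $\kappa$-contracting.*

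*Proof.* Fix $m\ge D$ with $|f^{2m}|>4D$, and fix $M$ with $\xi\in R_{m+2D}(\kappa,M)$. Let $K$ be a large constant. Suppose $d(x,y)\le d(x,\gamma)$, and let $\gamma(s),\gamma(t)$ be nearest points of $\gamma$ to $x,y$.

Suppose an $(m+2D)$-barrier $u$ of $\xi$ has time between $s$ and $t$, at distance at least $K$ from both. By Lemma 2.2 it is an $(m+D)$-barrier for $(\gamma(s),\gamma(t))$.

The points $uo_{\pm m}$ are within $D$ of $\gamma$. If a point $p\in[x,\gamma(s)]$ were within $D$ of one of them, then $d(p,\gamma(s))=d(p,\gamma)\le2D$. This would give $\big|s-|u|\big|\le3D+|f^m|<K$. So (S) applies to $[x,\gamma(s)]$, and likewise to $[y,\gamma(t)]$.

Hence $u$ is an $m$-barrier for $(x,y)$, and $[x,y]$ passes within $D$ of both points $uo_{\pm m}$. It follows that
$$d(x,y)\ge(d(x,\gamma)-2D)+(|f^{2m}|-2D)>d(x,\gamma),$$
a contradiction.

So no such barrier exists, and $|s-t|\le2K+M\kappa(s+K)$. Since $s\le2|x|$, this is $O(\kappa(|x|))$. ∎

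## 3. Planting a segment in a ray

The next lemma produces a set of rays that first follow $g$, then follow $b$, and then continue as a ray of a prescribed set $Y$.

**Lemma 3.1.** *For each $n\ge2D$ there is $C\ge1$ with the following property. For every Borel set $Y\subset\partial X$ and all $g,b\in G$, there are $h,w\in G$ and a Borel set $Y(g,b)\subset wY$ such that $d(go,ho)\le C$, $d(hbo,wo)\le C$ and*
$$\nu(Y(g,b))\ge C^{-1}e^{-\delta(|g|+|b|)}\nu(Y).\tag{3.1}$$
*Moreover, every $\xi=w\eta\in Y(g,b)$ has these properties.*

1. *It has $n$-barriers $u,v$ with $d(uo,ho)\le C$ and $d(vo,hbo)\le C$. Their times differ from $|g|$ and $|g|+|b|$, respectively, by less than $C$.*
2. *If $b\in\mathcal F_{n-D}$, it has no $n$-barrier with time in $[\,|g|+C,\ |g|+|b|-C\,]$.*
3. *If $u$ is an $n$-barrier of $\xi$ with $|u|\ge|g|+|b|+C$, then $w^{-1}u$ is an $(n-D)$-barrier of $\eta$.*
4. *If $u$ is an $(n+D)$-barrier of $\eta$ with $|u|\ge C$, then $wu$ is an $n$-barrier of $\xi$, with time within $C$ of $|g|+|b|+|u|$.*

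*Proof.* Let $\eta\in Y$. Apply Lemma 2.5, with parameter $n+D$, to $(b,\eta)$ to get $a'$. Then apply it to $(g,ba'\eta)$ to get $a$. For fixed $(a,a')$, the conclusions are closed conditions on $\eta$. So one pair $(a,a')$ works on a Borel set $Y'\subset Y$ with $\nu(Y')\ge(\#E_{n+D})^{-2}\nu(Y)$. Put
$$h=ga,\qquad w=hba',\qquad Y(g,b)=wY' .$$
Then (3.1) follows from (2.3).

For $\xi\in Y(g,b)$, the sequence $(o,ho,hbo,wo,\xi)$ is $O(1)$-aligned. Hence $|hb|$ and $|w|$ both equal $|g|+|b|+O(1)$.

By construction, $(o,\xi)$ has an $(n+D)$-barrier near $ho$, and $(ho,\xi)$ has one near $hbo$. If $|b|$ exceeds a constant, the second is an $n$-barrier of $\xi$ by Lemma 2.2. Otherwise the first serves as both $u$ and $v$. This proves (1).

Property (2) is Lemma 2.2 for $(o,ho,hbo,\xi)$. Properties (3) and (4) follow from the last assertion of that lemma with $y=wo$. For (4), note first that $(o,wo,wuo,\xi)$ is $O(1)$-aligned, so that $|wu|=|w|+|u|+O(1)$. ∎

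Barriers of $\xi$ lie within $D$ of a fixed ray. So (2.1), together with properties (1) and (2), gives two multiplicity bounds.

**(M1)** Given $\xi$ and $s$, there are $O(1)$ elements $g$ with $|g|\in[s,s+1]$ such that $\xi\in Y(g,b)$ for some $b$.

**(M2)** Let $b\in\mathcal F_{n-D}$, $|b|>2C$ and $\xi\in Y(g,b)$. Then $[\,|g|+C,|g|+|b|-C\,]$ lies in an $n$-gap $I_\xi(g,b)$ of $\xi$, whose endpoints are within $C$ of $|g|$ and $|g|+|b|$. Each gap of $\xi$ arises in this way from $O(1)$ pairs $(g,b)$. Indeed, by (2.1) the gap determines $g$, $h$ and $hb$ up to $O(1)$ choices.

Put
$$U(T)=\sum_{|g|\le T}e^{-\delta|g|}.$$
The first assertion of the next lemma is known [Y1, Theorem B].

**Lemma 3.2.** *We always have $U(T+1)-U(T)\lesssim1$. Moreover, the following are equivalent:*

- (i) *the action has purely exponential growth;*
- (ii) *for some $\Delta$, we have $U(T+\Delta)-U(T)\gtrsim1$ for all $T\ge0$;*
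- (iii) $U(T)\gtrsim T$.

*Proof.* The first assertion follows from (3.1) and (M1), with $Y=\partial X$ and $b=1$. It implies $V(T)\lesssim e^{\delta T}$. The implications (i)⇒(ii)⇒(iii) are immediate.

Assume (iii). The increments of $U$ are bounded. So for small $c>0$, the set
$$B=\{j\in\mathbb N:U(j)-U(j-1)\ge c\}$$
has positive lower density. By Schnirelmann's theorem [Na, Chapter 7], there is $q$ such that every positive integer is a sum of at most $q$ elements of $B\cup\{1\}$.

Let $j\in B$. There are $\gtrsim e^{\delta j}$ elements $g$ with $|g|\in(j-1,j]$. For such a $g$ and any $g'$ with $|g'|\le t$, apply Lemma 2.5 to $(g,g'o)$ and form the product $gag'$. The point $go$ is uniformly close to every geodesic $[o,gag'o]$. By (2.1), the map $(g,g')\mapsto gag'$ is therefore $O(1)$-to-one. So there are constants $C_1$ and $c_1\in(0,1)$ with
$$V(j+t+C_1)\ge c_1e^{\delta j}V(t)\qquad(j\in B,\ t\ge0).$$
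Iterating at most $q$ times gives $V(T+qC_1)\ge c_1^qe^{\delta(T-q)}$ for every positive integer $T$. This is (i). ∎

The next lemma is a form of the Hopf–Tsuji–Sullivan theorem of [C1, Y3]. We include the short proof.

**Lemma 3.3.** *If the action is divergent, then almost every $\xi$ has infinitely many $n$-barriers for every $n\ge D$. Otherwise almost every $\xi$ has only finitely many.*

*Proof.* The second statement follows from (2.2), with $b=1$, and the Borel–Cantelli lemma.

Assume divergence. Let $n\ge2D$, and let $Y$ be the set of points with no $(n-D)$-barrier. If $\xi\in Y(g,1)$, then by Lemma 3.1(1),(3) the last $n$-barrier of $\xi$ has time $|g|+O(1)$. By (M1), the sets $Y(g,1)$ have bounded multiplicity. Thus $\nu(Y)\sum_ge^{-\delta|g|}\lesssim1$, and $\nu(Y)=0$.

By Lemma 2.4, the points with only finitely many barriers of some size lie in countably many translates of such null sets. ∎

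## 4. A zero–one law and the proof of Theorem A

For a gauge $\kappa$, put
$$\Sigma_n(\kappa)=\sum_{g\in G}\ \sum_{\substack{b\in\mathcal F_n\\ |b|\ge\kappa(|g|)}}e^{-\delta(|g|+|b|)}.$$

**Theorem 4.1.** *Let $\kappa$ be any gauge. Suppose that the action is divergent, and that for every $n\ge D$ there is $M\ge1$ with $\Sigma_n(M\kappa)<\infty$. Then $\nu(R(\kappa))=1$. In all other cases $\nu(R(\kappa))=0$.*

*Proof.* Assume first that the two conditions hold. Fix $n$, take $n'$ from Lemma 2.4, and choose $M$ with $\Sigma_{n'}(M\kappa)<\infty$.

By (2.2) and Borel–Cantelli, for almost every $\xi$ only finitely many pairs $(g,b)$ occurring in this series make $(o,go,gbo,\xi)$ $6D$-aligned. By Lemmas 3.3 and 2.4, the $n$-barriers of almost every $\xi$ therefore form an infinite sequence $(u_i)$ with
$$|u_{i+1}|-|u_i|\le|u_i^{-1}u_{i+1}|<M\kappa(|u_i|)$$
for all large $i$. So $\xi\in R_n(\kappa,M')$ for some $M'$. Hence $\nu(R(\kappa))=1$.

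Conversely, assume $\nu(R(\kappa))>0$. The action is divergent by Lemma 3.3. Fix $n\ge2D$, and choose $M$ such that $Y=R_{n+D}(\kappa,M)$ has positive measure. Apply Lemma 3.1. Let $b\in\mathcal F_{n-D}$ with $|b|>2C$, and let $\xi=w\eta\in Y(g,b)$.

Let $(s,s')$ be an $n$-gap of $\xi$ that comes after $I_\xi(g,b)$. Then $s\ge|g|+|b|-C$. Put
$$t=\max(0,s-|g|-|b|)+2C .$$
The point $\eta$ has an $(n+D)$-barrier with time in $[t,t+M\kappa(t)]$. By Lemma 3.1(4), $\xi$ has an $n$-barrier with time in
$$(s,\ s+4C+M\kappa(s+2C)].$$
Hence $s'-s\le M_1\kappa(s)$, where $M_1$ does not depend on $g$, $b$ or $\xi$.

Call a gap $(s,s')$ *long* if $s'-s>M_1\kappa(s)$. The gap $I_\xi(g,b)$ has length at least $|b|-2C$, and its left endpoint is at most $|g|+C$. So there is $M_2>2C$ such that this gap is long whenever $|b|\ge M_2\kappa(|g|)$. By the previous paragraph it is then the *last* long gap of $\xi$, so it is determined by $\xi$.

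By (M2), the sets $Y(g,b)$ with $b\in\mathcal F_{n-D}$ and $|b|\ge M_2\kappa(|g|)$ have bounded multiplicity. Summing (3.1) gives $\nu(Y)\,\Sigma_{n-D}(M_2\kappa)<\infty$. So both conditions hold. ∎

### Proof of Theorem A

**(a)⇒(d).** Divergence is clear. Fix $n\ge2D$ and apply Lemma 3.1 with $Y=\partial X$. For a given $T$, consider the pairs $(g,b)$ with
$$b\in\mathcal F_{n-D},\qquad |b|>2C,\qquad |g|+C\le T\le|g|+|b|-C .$$
If $\xi\in Y(g,b)$ for such a pair, then $I_\xi(g,b)$ is the gap containing $T$. By (M2) and (3.1),
$$\sum_{b\in\mathcal F_{n-D},\ |b|>2C}e^{-\delta|b|}\big(U(T-C)-U(T-|b|+C)\big)\lesssim1,$$
uniformly in $T$. By Lemma 3.2(ii), the bracket is $\gtrsim|b|$ when $|b|\le T$ and $|b|$ exceeds a fixed constant. Let $T\to\infty$.

**(d)⇒(b).** Choose $\varepsilon_n>0$ with
$$\sum_n\varepsilon_n\sum_{b\in\mathcal F_n}(1+|b|)e^{-\delta|b|}<\infty .$$
By the de la Vallée-Poussin lemma, there is a convex increasing bijection $\Phi$ of $[0,\infty)$ such that $\Phi(t)/t\to\infty$ and $\sum_{b\in\mathcal F_n}\Phi(|b|)e^{-\delta|b|}<\infty$ for all $n$.

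Then $\kappa=1+\Phi^{-1}$ is a sublinear gauge, and $|b|\ge\kappa(|g|)$ implies $|g|\le\Phi(|b|)$. Since $U(T)\lesssim1+T$,
$$\Sigma_n(\kappa)\lesssim\sum_{b\in\mathcal F_n}(1+\Phi(|b|))e^{-\delta|b|}<\infty .$$
Theorem 4.1 gives (b).

**(b)⇒(c).** Every gauge is $O(1+t)$.

**(c)⇒(a).** Let $n'$ be given by Lemma 2.4 for $n=D$, and put $\mathcal F=\{b\in\mathcal F_{n'}:|b|>0\}$. By Theorem 4.1 the action is divergent, and for some $M\ge1$,
$$\sum_{b\in\mathcal F}e^{-\delta|b|}\,U(|b|/M-1)<\infty.\tag{4.1}$$
In particular $\sum_{b\in\mathcal F}e^{-\delta|b|}<\infty$. So
$$m(T)=\sum_{b\in\mathcal F}e^{-\delta|b|}\min(|b|,T)$$
is finite.

For almost every $\xi$, the $D$-barriers $u_i$ form an infinite sequence. Then
$$T\le\sum_{i\ge0,\ |u_i|\le T}\min(|u_i^{-1}u_{i+1}|,T).$$
Integrating over $\xi$, and using Lemma 2.4 and (2.2), we get
$$T\lesssim U(T)\,m(T).\tag{4.2}$$

For $|b|\ge2M$, this gives $U(|b|/M-1)\ge U(|b|/2M)\gtrsim|b|/m(|b|)$. By (4.1),
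$$\sum_{b\in\mathcal F}e^{-\delta|b|}\frac{|b|}{m(|b|)}<\infty .$$
Both $m(T)$ and $T/m(T)$ are nondecreasing, so $\min(|b|,T)/m(T)\le|b|/m(|b|)$ for all $T>0$. If $m$ were unbounded, dominated convergence would give
$$1=\sum_{b\in\mathcal F}e^{-\delta|b|}\frac{\min(|b|,T)}{m(T)}\longrightarrow0\qquad(T\to\infty).$$
So $m$ is bounded. Then (4.2) gives $U(T)\gtrsim T$, and Lemma 3.2 gives (a).

The last assertion of Theorem A is Proposition 2.6. ∎

## 5. The logarithmic gauge

### Proof of Theorem B(1)

We use Yang's growth-tightness theorem [Y1, Theorem C]. For an SCC action it gives $r>0$ such that, for each $a\in G$, the following set has growth exponent less than $\delta$: the set of $b$ admitting a geodesic $[o,bo]$ that passes within $r$ of both $vo$ and $vao$ for no $v\in G$.

Given $n$, take $L$ from Lemma 2.3 and put $a=f^{2L}$. Then $\mathcal F_n$ is contained in this set. So $\sum_{b\in\mathcal F_n}e^{-(\delta-1/M)|b|}<\infty$ for some $M\ge1$. For $\kappa(t)=\log(e+t)$ we obtain
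$$\Sigma_n(M\kappa)\le\sum_{b\in\mathcal F_n}e^{-\delta|b|}\,U(e^{|b|/M})\lesssim\sum_{b\in\mathcal F_n}e^{-(\delta-1/M)|b|}<\infty .$$
SCC actions are divergent, so Theorem 4.1 applies. ∎

### Proof of Theorem B(2)

Let $C$ be the constant of Lemma 3.1 for $n=2D$. For $M\in\mathbb N$, let $Y_M$ be the Borel set of $\eta\in\partial X$ with the following property:

> For all $h\in G$ and $\ell\ge1$, if $\eta$ has $D$-barriers $u,v$ with $d(uo,ho)\le C$ and $d(vo,hb_\ell o)\le C$, then $\ell\le M\kappa(|h|)$.

**Step 1. If some geodesic $\gamma$ from $o$ to $\eta$ is $\kappa$-Morse, then $\eta\in Y_M$ for some $M$.**

Let $h,\ell,u,v$ be as above. The corners $hF_\ell(0,0)$ and $hF_\ell(\ell,0)$ lie within $\lambda+C+D$ of $\gamma$. They divide the loop $hF_\ell$ into two arcs. After joining their endpoints to $\gamma$, both arcs become quasi-geodesics with constants independent of $h$ and $\ell$. So the whole loop lies within
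$$\rho=m\,\kappa(|h|+4\lambda\ell)$$
of $\gamma$, with $m$ independent of $h$ and $\ell$.

By the intermediate value theorem, two antipodal points of $\partial([0,\ell]^2)$ have images at the same distance from $o$. These images are within $4\rho$ of each other. Hence
$$\ell/\lambda-\lambda\le4m\big(\kappa(|h|)+\kappa(4\lambda\ell)\big).$$
Since $\kappa$ is sublinear and $\kappa\ge1$, this gives $\ell=O(\kappa(|h|))$.

**Step 2. Each $Y_M$ is null.**

Suppose $Y=Y_M$ has positive measure. Put
$$\ell(g)=\lceil4M\kappa(|g|)\rceil,\qquad Z_g=Y(g,b_{\ell(g)}).$$
Since $|b_\ell|\le4\lambda\ell$, we have $|b_{\ell(g)}|\lesssim\kappa(|g|)$.

We claim that, for a large constant $C'$, the sets $Z_g$ and $Z_{g'}$ are disjoint whenever $|g'|\ge|g|+|b_{\ell(g)}|+C'$. Suppose $\xi$ lies in both. Let $(h,w)$ and $(h',w')$ be the corresponding elements from Lemma 3.1.

By property (1) for $g'$, the point $\xi$ has $2D$-barriers within $C$ of $h'o$ and of $h'b_{\ell(g')}o$. Their times are at least $|g'|-C$. By property (3) for $g$, their translates by $w^{-1}$ are $D$-barriers of $w^{-1}\xi\in Y$. For large $C'$ we also have $|w^{-1}h'|\le|w|+|h'|\le3|g'|$. Therefore
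$$\ell(g')\le M\kappa(|w^{-1}h'|)\le3M\kappa(|g'|).$$
This contradicts the definition of $\ell(g')$ and proves the claim.

Fix $\xi\in\bigcup_g Z_g$, and let $t$ be the least value of $|g|$ with $\xi\in Z_g$. By the claim, every $g$ with $\xi\in Z_g$ has $|g|\in[t,t+O(\kappa(t))]$. By (M1) there are $O(\kappa(t))$ such $g$. Thus
$$\sum_g\frac{\mathbf 1_{Z_g}(\xi)}{\kappa(|g|)}\lesssim1 .$$
Integrating and using (3.1), we find a constant $c$ with
$$\sum_ge^{-\delta|g|}e^{-c\kappa(|g|)}<\infty .$$
Since $\kappa$ is nondecreasing, $U(T)e^{-c\kappa(T)}$ is bounded. But $U(T)\gtrsim T$, so $\liminf\kappa(T)/\log T\ge1/c$. This contradicts the hypothesis. ∎

### Proof of Corollary C

If $\liminf\kappa(t)/\log t>0$, then every $\log(e+t)$-Morse ray is $\kappa$-Morse. So it suffices to check the hypotheses of both parts of Theorem B.

*The CAT(0) case.* The action is cocompact, hence SCC. By the flat plane theorem [BH, III.H.1.5], $X$ contains a Euclidean plane. Together with cocompactness, this gives large squares.

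*The Teichmüller case.* The mapping class group action is SCC, by [EMR] and [ACT, §10].

Almost every measured foliation $F$ is uniquely ergodic. For such $F$, the Teichmüller ray from $o$ determined by $F$ has Busemann function
$$\beta_F(x)=\tfrac12\log\big(\mathrm{Ext}_x(F)/\mathrm{Ext}_o(F)\big);$$
see [Wa]. By [ABEM], the normalized Thurston measures form a conformal density for this cocycle, of dimension $\delta=\dim\mathrm{Teich}(S)$. So $F\mapsto\beta_F$ pushes the Thurston probability measure forward to a Patterson–Sullivan measure in our sense.

It remains to find large squares. Fix a non-separating simple closed curve $\alpha$. By Minsky's product regions theorem [M2, Theorem 6.1], the region where $\alpha$ is sufficiently short is homeomorphic to $B\times\mathrm{Teich}(S\setminus\alpha)$, where $B$ is a horodisc in a hyperbolic plane. With the supremum metric on the product, this homeomorphism changes distances by a bounded additive amount. The Dehn twist about $\alpha$ acts cocompactly on the horocycle $\partial B$ and trivially on the second factor.

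Take a geodesic of length $\ell$ in $B$ from a fixed point of $\partial B$ to another point of $\partial B$. Take a geodesic of length $\ell$ from a fixed point of the second factor. Their product is the required square, with $b_\ell$ a power of the twist. ∎

## 6. Proof of Theorem D

The construction is in the spirit of the exotic free products of [DOP].

**The space.** Let $(p_j)_{j\ge1}$ be a positive nonincreasing sequence with sum 1. Put $\ell_0=0$ and $\ell_j=\log(2^{j-1}/p_j)$. The increments $\ell_j-\ell_{j-1}$ are bounded below by a positive constant.

Let $H=\bigoplus_{j\ge1}\mathbb Z/2$, and let $H_j$ be the sum of the first $j$ factors. Form a tree with vertex set $\bigsqcup_{j\ge0}H/H_j$, joining $hH_{j-1}$ to $hH_j$ by an edge of length $(\ell_j-\ell_{j-1})/2$. Attach a ray at each leaf, and call the result $\mathcal T$.

The group $H$ acts properly on $Z=\mathcal T\times\mathbb R$, trivially on the second factor. Take $(H_0,0)$ as the basepoint. Each of the $2^{j-1}$ elements of $H_j\setminus H_{j-1}$ has length $\ell_j$. So $a(s)=\sum_{h\ne1}e^{-s|h|}$ satisfies $a(1)=1$.

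Let $G=H*H$. Let $X$ be the associated tree of copies of $Z$, glued at orbit points so that each orbit point lies in exactly two copies. The length of a reduced word is the sum of the lengths of its letters. The space $X$ is proper, CAT(0) and geodesically complete, and $G$ acts properly on it. A reduced word with two letters has an axis that crosses cut points periodically, so it is rank one.

The Poincaré series of $G$ is $1+2\sum_{m\ge1}a(s)^m$. Hence $\delta=1$ and the action is divergent.

**The measure.** Choose an infinite reduced word $h_1h_2\cdots$ as follows. Pick the first factor by a fair coin, and then pick the letters independently, with probabilities $e^{-|h|}$. The word determines a geodesic ray. Let $\nu$ be the law of its endpoint.

The cylinder of words beginning with $w\ne1$ has mass $\frac12e^{-|w|}$. If $w$ has sufficiently many letters compared with $g$, then $g$ maps this cylinder onto the cylinder of $gw$, and $\beta_\xi(g^{-1}o)=|gw|-|w|$ on it. So $\nu$ is a Patterson–Sullivan measure. For divergent rank-one actions on CAT(0) spaces this measure is unique; see [Li] and [BZ, §2].

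Put $L_m=|h_m|$ and $S_m=L_1+\dots+L_m$. The $L_m$ are independent, with $\mathbb P(L_m=\ell_j)=p_j$.

The ray has $\mathbb R$-coordinate 0, and its $m$-th piece is one side of a flat square of side $L_m$. The other three sides form a $(3,0)$-quasi-geodesic. This quasi-geodesic contains a point at distance $L_m$ from the ray and at distance $S_m$ from $o$. Therefore
$$\text{the ray is $\kappa$-Morse}\quad\Longrightarrow\quad L_m=O(\kappa(S_m)).\tag{6.1}$$

**Part (1).** Take $p_j=1/(j(j+1))$, so that $\mathbb EL_1=\infty$. Kesten [Ke] proved that independent, identically distributed positive variables with infinite mean satisfy $\limsup L_m/S_{m-1}=\infty$ almost surely. So $\limsup L_m/S_m=1$ almost surely. By (6.1), almost no ray is sublinearly Morse.

**Part (2).** Given $\kappa$, choose increasing even integers $j_k$ with $k\,\kappa(4^kj_k)<j_k/4$. Put
$$p_j=c\sum_{k:\ j_k\ge j}2^{-k}j_k^{-2},$$
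where $c$ makes the sum equal to 1. Then $\sum jp_j<\infty$. By Gibbs' inequality, $\sum p_j\log(1/p_j)\le\sum p_j\log2^j<\infty$. So $\mathbb EL_1<\infty$.

The law of large numbers gives
$$U(T)=1+2\sum_{m\ge1}\mathbb P(S_m\le T)\gtrsim T .$$
By Lemma 3.2, the action has purely exponential growth.

For $j>j_k/2$ we have $\ell_j>j_k/4$. So $\mathbb P(L_1>j_k/4)\ge c\,2^{-k-1}/j_k$. For any $M$ and any $k\ge M$,
$$\sum_{m\le4^kj_k}\mathbb P\big(L_m>M\kappa(m)\big)\ge c\,2^{k-1}.$$
By the second Borel–Cantelli lemma, $\limsup L_m/\kappa(m)=\infty$ almost surely. Also $S_m=O(m)$ almost surely. By (6.1), almost no ray is $\kappa$-Morse. ∎

## 7. Proof of Theorem E

By a *Schottky group* we mean a non-elementary Fuchsian group generated by the usual pairings of finitely many half-planes whose closures in $\overline{\mathbb H^2}$ are disjoint. Such groups have quasiconvex orbits and are divergent [Su]. Every number in $(0,1)$ is the critical exponent of a Schottky group. Indeed, the exponent of a symmetric pair of pants varies continuously and has limits 0 and 1 [Mc, §3].

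The next lemma is a standard type of Klein combination estimate.

**Lemma 7.1.** *Let $\Gamma$ and $H$ be Schottky groups, let $s>\max(\delta(\Gamma),\delta(H))$, and let $\varepsilon>0$. There is a Schottky group $\Gamma'$ containing $\Gamma$ and a conjugate of $H$ such that*
$$\sum_{w\in\Gamma'\setminus\Gamma}e^{-s|w|}<\varepsilon .$$

*Proof.* Choose a closed half-plane $P$ whose interior contains the paired half-planes of $\Gamma$. Choose $Q$ likewise for $H$. Fix points $p\in\partial P$ and $q\in\partial Q$. Move $(H,Q,q)$ by an isometry so that $P$ and $Q$ are disjoint and $[p,q]$ is their common perpendicular, of length $\ell\ge1$. Then $\Gamma'=\langle\Gamma,H\rangle=\Gamma*H$ is Schottky.

We have $\Gamma p\subset P$ and $Hq\subset Q$. Nontrivial elements of $\Gamma$ map $Q$ into $P$, and nontrivial elements of $H$ map $P$ into $Q$. By hyperbolic trigonometry there is a universal constant $c$ with
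$$d(x,y)\ge d(x,p)+\ell+d(q,y)-c\qquad(x\in P,\ y\in Q).$$
Thus for $g\in\Gamma$ and $y\in Q$,
$$d(p,gy)=d(g^{-1}p,y)\ge d(p,gp)+d(q,y)+\ell-c .$$
The symmetric inequality holds for $H$.

Every $w\in\Gamma'\setminus\Gamma$ has a reduced form $g_0h_1g_1\cdots h_mg_m$ with $m\ge1$, in which only $g_0$ and $g_m$ may be trivial. By induction,
$$d(p,wp)\ge\sum_id(p,g_ip)+\sum_id(q,h_iq)+2m(\ell-c).$$
The sums $a=\sum_{g\in\Gamma}e^{-sd(p,gp)}$ and $a'=\sum_{h\in H}e^{-sd(q,hq)}$ are finite and do not depend on $\ell$. Therefore
$$\sum_{w\in\Gamma'\setminus\Gamma}e^{-s|w|}\le e^{2s|p|}\,a\sum_{m\ge1}\big(aa'e^{-2s(\ell-c)}\big)^m .$$
The right side tends to 0 as $\ell\to\infty$. ∎

**Construction.** Let $s_0=1$ and $T_0=0$, and let $\Gamma_1$ be a Schottky group with $\delta(\Gamma_1)<1$. Suppose $\Gamma_k$ is a Schottky group with $\delta(\Gamma_k)<s_{k-1}$. Make the following choices in order.

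1. Since $\Gamma_k$ is divergent, we can choose $s_k\in(\delta(\Gamma_k),s_{k-1})$ with $\sum_{g\in\Gamma_k}e^{-s_k|g|}\ge k$.
2. Choose a Schottky group $H_k$ whose exponent $\sigma_k$ lies in $(\delta(\Gamma_k),s_k)$.
3. Choose $r_k$ such that each geodesic $[o,go]$ with $g\in\Gamma_k$ lies within $r_k$ of $\Gamma_ko$. Since $\sigma_k>\delta(\Gamma_k)$, we can choose $T_k\ge T_{k-1}+1$ with
$$e^{2r_k+2}\sum_{g\in\Gamma_k,\ |g|\ge T_k-r_k-1}e^{-\sigma_k|g|}\le2^{-k}.\tag{7.1}$$
4. By Lemma 7.1, choose a Schottky group $\Gamma_{k+1}$ containing $\Gamma_k$ and a conjugate of $H_k$, with
$$\sum_{g\in\Gamma_{k+1}\setminus\Gamma_k}e^{-s_k|g|}<e^{-2kT_k}.\tag{7.2}$$

The group $\Gamma_{k+1}$ is divergent, and its Poincaré series converges at $s_k$. So $\delta(\Gamma_{k+1})<s_k$, and the induction continues. Put $\Gamma=\bigcup_k\Gamma_k$ and $\delta=\delta(\Gamma)$.

**The group $\Gamma$ is discrete and divergent.** All $s_j$ are at most 1, so (7.2) gives
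$$|g|>2kT_k\qquad\text{for all }g\in\Gamma\setminus\Gamma_k.\tag{7.3}$$
Hence $\Gamma$ is discrete. Since $(s_j)$ is decreasing, (7.2) also shows that the Poincaré series of $\Gamma$ converges at each $s_k$. So $\sigma_k\le\delta\le s_k<1$ for all $k\ge1$. It follows that
$$\sum_{g\in\Gamma}e^{-\delta|g|}\ge\sum_{g\in\Gamma_k}e^{-s_k|g|}\ge k$$
for every $k$. So $\Gamma$ is divergent.

**Typical rays make deep excursions.** Let $B_k$ be the set of $\xi$ with $d(\gamma_\xi(T_k),\Gamma_ko)\le r_k+1$. If $\xi\in B_k$, then $(o,go,\xi)$ is $(2r_k+2)$-aligned for some $g\in\Gamma_k$ with $|g|\ge T_k-r_k-1$. By (2.2) and (7.1), $\nu(B_k)\le2^{-k}$. So almost every $\xi$ lies outside $B_k$ for all large $k$.

Suppose $\xi\notin B_k$, and put $t=kT_k$. Let $g\in\Gamma_k$. The point $\gamma_\xi(T_k)$ is at distance more than 1 from $[o,go]$. Triangles in $\mathbb H^2$ are 1-slim, so this point is within 1 of $[\gamma_\xi(t),go]$. Hence
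$$d(\gamma_\xi(t),go)\ge t-T_k-1 .$$
For $g\in\Gamma\setminus\Gamma_k$, (7.3) gives $d(\gamma_\xi(t),go)>t$. Therefore
$$\frac{d(\gamma_\xi(kT_k),\Gamma o)}{kT_k}\ge1-\frac2k$$
for almost every $\xi$ and all large $k$. The ratio never exceeds 1, so the upper limit equals 1.

For $n>2$, let $\Gamma$ act on $\mathbb H^n$ preserving a totally geodesic plane through $o$. This changes neither the Poincaré series nor the Patterson–Sullivan measure. ∎
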